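# Symmetries of the Kac-Peterson Modular Matrices of Semisimple Affine Algebras

Claude

*Autonomous unpublished manuscript*

## 0 Introduction

Kac and Peterson [13] showed that the characters $\chi_\lambda$ of the level $k$ integrable highest weight modules of a nontwisted affine algebra span a representation of $SL_2(\mathbf Z)$, generated by two unitary matrices $S$ and $T$. Conformal field theory asks for the modular invariant combinations
$$\sum_{\lambda,\mu}M_{\lambda,\mu}\,\chi_\lambda\,\chi_\mu^*\tag{1}$$
with non-negative integer coefficients and with $M_{0,0}=1$. Those for which $M$ is a permutation matrix are the *automorphism invariants*. They are the permutations of the highest weights which preserve both $S$ and $T$.

Gannon [6] classified them when the underlying finite-dimensional algebra is a sum of algebras of type $A$. In this paper we classify them for **every semisimple algebra, at every level** (Theorem 2). The answer of [6] does not carry over unchanged. Non-isomorphic summands can trade parts of their weights, and this produces exceptional invariants, for instance for $A_{m-1,2}\oplus C_{m,1}$ with $m\ge3$ odd, and for $D_{8,3}\oplus E_{8,4}$. We find all of these.

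We prove two further results. Theorem 1 discards $T$ altogether: it decides when two semisimple algebras have isomorphic fusion rings, and describes the isomorphisms. Theorem 3 gives generators for the group of simple-current automorphism invariants, which [6] obtained only under arithmetic hypotheses on the ranks and levels.

The main tool is a unique factorization of the fusion ring into an abelian group and certain indecomposable *cores*. Its model is the Krull-Remak-Schmidt theorem, together with the description of automorphisms of direct products of groups by matrices of central homomorphisms [1]. We also use q-dimensions, in the manner of [6,7,8].

We end this introduction with the earlier work. Gannon, Ruelle and Walton [8] found the automorphism invariants of all simple algebras, and suggested that the semisimple case should be accessible. Gannon [7] found the automorphisms and isomorphisms of the fusion rings of simple algebras. Edie-Michell [4] determined the categorical auto-equivalences for simple algebras of types $A,B,C,G$. Our proofs rest on [7,8] and on Sawin's classification of closed subsets [17]. To our knowledge no classification was available for general semisimple algebras.

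Modular categories factor into primes, uniquely when there are no simple currents, but not uniquely in general [15,3]. The simple currents are thus the main obstacle here. Several of the coincidences between cores in Section 2 are familiar (see [7,16,2]), and others may be known to experts. Our contribution there is that the list is complete.

## 1 The Kac-Peterson modular matrices

Write $X_{r,k}$ for the affinization of the simple algebra $X_r$ at level $k\ge1$. Put $\kappa=k+h^\vee$, and let $P=P(X_{r,k})$ be the set of level $k$ highest weights. We take $r\ge3$ for $B_r$, $r\geq 2$ for $C_r$ and $r\ge4$ for $D_r$, reading $C_1$ as $A_1$ and $B_2$ as $C_2$ when these occur. A weight is named by its finite part, so the vacuum is $0$. The fundamental weights $\omega_i$ are numbered as in [7,8]. Let $\omega_*$ be $\omega_6$ for $E_7$, $\omega_4$ for $F_4$, $\omega_2$ for $G_2$, and $\omega_1$ otherwise. For a semisimple algebra, $P$ is the Cartesian product of these sets, and $S,T$ are tensor products.

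Up to a scalar, $T$ is the diagonal matrix with entries $\theta_\lambda=\exp(2\pi ih_\lambda)$, where $h_\lambda=(\lambda|\lambda+2\rho)/2\kappa$. The q-dimension is $d(\lambda)=S_{\lambda0}/S_{00}\ge1$. The fusion ring has basis $P$, unit $0$, and product $\lambda\mu=\bigoplus_\nu N_{\lambda\mu}^\nu\,\nu$. We write its addition as $\oplus$, and $\lambda^*$ for the dual of $\lambda$. We have
$$N_{\lambda\mu}^\nu=\sum_\beta\frac{S_{\lambda\beta}S_{\mu\beta}\overline{S_{\nu\beta}}}{S_{0\beta}},\qquad S_{\lambda\mu}=S_{00}\sum_\nu N_{\lambda\mu}^\nu\,d(\nu)\,\frac{\theta_\lambda\theta_\mu}{\theta_\nu}.\tag{2}$$

An *isomorphism* is a bijection of weights preserving $N$. It preserves $d$, by Perron-Frobenius. By eq. (2), the automorphism invariants are exactly the automorphisms which preserve $\theta$. The *conjugations*, i.e. the symmetries of the unextended Dynkin diagram, are examples. A set of weights is *closed* if it is closed under duals and under taking summands of products.

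The weights with $d=1$ are the *simple currents*. They form a group $\mathcal J$ which permutes $P$. Except for $E_{8,2}$, they come from symmetries of the extended diagram [5]. For $j\in\mathcal J$ put $\langle j,\lambda\rangle=S_{j\lambda}/S_{0\lambda}$. Then
$$S_{j\lambda,\mu}=\langle j,\mu\rangle S_{\lambda\mu},\qquad \theta_{j\lambda}=\theta_j\theta_\lambda\langle j,\lambda\rangle^{-1}.\tag{3}$$

The *charge* of $\lambda$ is the character $Q_\lambda=\langle\cdot,\lambda\rangle\in\widehat{\mathcal J}$. Every character occurs as a charge, since $S$ is invertible. Let $P^0$ be the set of weights of trivial charge. Except for $E_{8,2}$, these are the weights in the root lattice.

A *grading* is a map $u$ from $P$ to a finite abelian group with $u(\nu)=u(\lambda)u(\mu)$ whenever $N_{\lambda\mu}^\nu\ne0$. The charge is one, and it is well known to be universal (cf. [10]).

**Lemma 1.** *Every grading is the composite of $Q$ with a homomorphism.*

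*Proof.* Let $\xi$ be a character of the target group. Then $\lambda\mapsto\xi(u(\lambda))d(\lambda)$ is a character of the fusion ring, so it equals $S_{\lambda j}/S_{0j}$ for some $j\in P$. Summing squared moduli over $\lambda$ gives $S_{0j}=S_{00}$. Hence $j\in\mathcal J$ and $\xi\circ u=\langle j,\cdot\rangle$. The dual of the homomorphism $\xi\mapsto j$ is the required map. QED

In particular isomorphisms preserve $P^0$. Each homomorphism $u:\widehat{\mathcal J}\to\mathcal J$ defines a ring endomorphism
$$\tau_u\lambda=u(Q_\lambda)\,\lambda,\tag{4}$$
which fixes $P^0$ pointwise. The bijective ones are the *simple-current symmetries*. By Lemma 1 they form a normal subgroup of the automorphism group.

**Cores.** For $X_{r,k}$, let $\mathcal Z$ be the product of those Sylow subgroups of $\mathcal J$ on which $\langle\ ,\ \rangle$ is nondegenerate. Explicitly:

- for $A_{n-1,k}$, the order of $\mathcal Z$ is the largest divisor of $n$ prime to $k$;
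- $\mathcal Z=\mathcal J$ for $C_{r,k}$ with $rk$ odd, for $D_{r,k}$ and $E_{7,k}$ with $k$ odd, and for $E_{6,k}$ with $3\nmid k$;
- $\mathcal Z$ is trivial otherwise.

Let $K$ be the closed set of weights pairing trivially with $\mathcal Z$. Multiplication identifies $\mathcal Z\times K$ with $P$, and by eq. (3) both $S$ and $\theta$ factorize. We call $K$ the *core* of $X_{r,k}$, and denote it also by $X_{r,k}$. The simply-laced algebras at level 1 have $K=\{0\}$, and are said to have no core.

We make one exception. The six weights of $E_{7,2}$ factorize further, as is well known, and we regard the two factors
$$E_{7,2}'=\{0,2\omega_6,\omega_7\},\qquad E_{7,2}''=\{0,\omega_5\}$$
as two cores. Here $\omega_7^2=0\oplus2\omega_6$ and $\omega_5^2=0\oplus\omega_5$.

Collecting the groups $\mathcal Z$ of its summands, any semisimple algebra now has a decomposition
$$P=\mathcal Z\times K_1\times\cdots\times K_m,\tag{5}$$
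compatible with $S$ and $\theta$. Everything said above about $P$ applies to each factor. For a core $K$, let $\mathcal J_K$ be its group of simple currents, and $\mathcal M(K)$ its set of weights of least q-dimension $>1$.

**Lemma 2.** *On a core, every $\tau_u$ is bijective.*

*Proof.* Each Sylow subgroup of $\mathcal J_K$ is either cyclic with degenerate pairing, or ($D_{r,k}$ with $r,k$ even) has trivial pairing. So $Q$ maps $\mathcal J_K$ into the Frattini subgroup of $\widehat{\mathcal J}_K$. The endomorphism $\chi\mapsto\chi\,Q_{u(\chi)}$ is then the identity modulo that subgroup, hence bijective. Thus $\tau_u\lambda=\tau_u\mu$ forces $Q_\lambda=Q_\mu$, and so $\lambda=\mu$. QED

Two families need special attention. An *Ising core* has three weights $0,\psi,\eta$, with $\psi^2=0$, $\eta^2=0\oplus\psi$ and $\theta_\psi=-1$. These are $A_{1,2}$, $B_{r,1}$ ($r\ge2$), $E_{8,2}$ and $E'_{7,2}$, for which $h_\eta=\frac3{16},\frac{2r+1}{16},\frac{15}{16},\frac{21}{16}$ respectively.

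The other family is $so(N)$ at level 2, for $N=5$ and $N\ge7$. Its weights are:

- the currents $0,J_v$, with $\theta=1$, and for $N=2r$ also $J_s,J_c$, with $h=r/4$;
- the exterior powers $Y_a$ of the vector, $1\le a<N/2$, which are fixed by $J_v$ and have $d=2$ and $h=a(N-a)/2N$;
- the spinors, which pair with $J_v$ to $-1$, have $\theta=\pm\exp(2\pi i(N-1)/16)$, and have $d=\sqrt N$ or $\sqrt{N/2}$ for $N$ odd or even.

We will quote the following results. The orbit of $\lambda$ under currents and conjugations is $[\lambda]$.

**(R1)** [8, §4, Proposition and Table 3]. Let $\mathcal Q\subset P(X_{r,k})$ be the set of weights of least q-dimension $>1$.

- $\mathcal Q=[\omega_*]$ for $A_{r,k}$ ($k\ge2$), $B_{r,k}$ ($k\ge4$), $C_{r,k}$ ($r+k\ge6$), $D_{r,k}$ and $E_{6,k}$ ($k\ge3$), and $E_7,E_8,F_4,G_2$ at $k\ge5$.
- $\omega_*\in\mathcal Q$ for $B_{r,2},D_{r,2},C_{2,3},C_{3,2},F_{4,4}$, and $\omega_1\in\mathcal Q$ for $E_{7,3},F_{4,3}$.
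- $\mathcal Q=\{\omega_1,\omega_2,3\omega_2\}$ for $G_{2,3}$, and $\mathcal Q=\{\omega_2,2\omega_1\}$ for $G_{2,4}$.
- For $B_{r,3},C_{2,2},E_{7,4}$, the set $\mathcal Q$ contains $3\omega_r,2\omega_1,2\omega_7$ respectively.

Also, for $E_{7,4}$ the weights with the q-dimension of $\omega_6$ form $[\omega_6]$.

**(R2)** [7, Theorem 5.1]. Apart from simply-laced algebras at level 1, the isomorphic pairs among distinct sets $P(X_{r,k})$ are given by: $C_{r,k}\cong C_{k,r}$, by transposing Young diagrams; $A_{1,2}\cong B_{r,1}\cong C_{2,1}\cong E_{8,2}$; $F_{4,1}\cong G_{2,1}$; $F_{4,2}\cong E_{8,3}$; and $F_{4,3}\cong G_{2,4}$.

**(R3)** [7, §3]. For types $A,B,C,D,E_6$, other than $B_{r,2}$ ($r\ge3$) and $D_{r,2}$ ($r\ge5$), the automorphisms of $P(X_{r,k})$ are generated by conjugations, simple-current symmetries and, for $C_{r,r}$, the transposition.

**(R4)** [17, Theorem 1]. For $k\ge3$, a closed subset of $P(X_{r,k})$ either consists of simple currents or contains $P^0$.

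**(R5)** [16, Theorem 5.1]. There is an isomorphism $P^0(A_{n-1,k})\cong P^0(A_{k-1,n})$ which reverses the braiding, and so conjugates $\theta$.

**(R6)** [8, §2]. Every automorphism invariant of $X_{r,k}$ is a conjugation composed with a simple-current symmetry, except for $B_{r,2},D_{r,2},E_{8,4},F_{4,3},G_{2,4}$. For these the automorphism invariants are listed in [8].

## 2 The fusion rings of semisimple algebras

The plan of this section is as follows. We first decide which cores are isomorphic, by looking at the weights in $\mathcal M(K)$. We then show that a core cannot be split, even modulo simple currents. It follows that an isomorphism permutes the cores up to currents, and Lemma 2 turns the resulting maps of cores into bijections.

**Theorem 1.** *(a) Let $P=\mathcal Z\times\prod_{i=1}^mK_i$ and $P'=\mathcal Z'\times\prod_{i=1}^{m'}K'_i$ belong to two semisimple algebras. They are isomorphic iff $\mathcal Z\cong\mathcal Z'$ as groups, $m=m'$, and $K_i\cong K'_{\pi i}$ for some permutation $\pi$. The isomorphisms are the maps*
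$$\tau_u\circ(\alpha\times f_1\times\cdots\times f_m),$$
*where $\alpha:\mathcal Z\to\mathcal Z'$ and $f_i:K_i\to K'_{\pi i}$ are isomorphisms and $\tau_u$ is a simple-current symmetry of $P'$.*

*(b) Two cores are isomorphic iff they are linked by a chain of the following:*

1. *any two Ising cores;*
2. *$C_{r,k}\cong C_{k,r}$, and $A_{n-1,k}\cong A_{k-1,n}$ when $\gcd(n,k)=1$;*
3. *$A_{1,3}\cong G_{2,1}\cong F_{4,1}\cong E''_{7,2}$, $\ A_{1,5}\cong E_{6,2}$, $\ A_{1,7}\cong G_{2,2}$, $\ A_{1,9}\cong F_{4,2}\cong E_{8,3}$;*
4. *$G_{2,3}\cong E_{7,3}$, $\ G_{2,4}\cong F_{4,3}$, $\ D_{8,3}\cong E_{8,4}$.*

*Remark.* An automorphism of a core extends, by the identity, to its simple algebra. These automorphisms are the subject of [7, §3].

**Proposition 1.** *The isomorphisms in Theorem 1(b) exist. The one between $D_{8,3}$ and $E_{8,4}$ can be chosen to preserve $\theta$.*

*Proof.* Item 1 is clear. Item 2 and $G_{2,4}\cong F_{4,3}$ follow from (R2) and (R5).

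For the rest it suffices to compare a single fusion matrix. Suppose a bijection $f$ fixes $0$ and carries $N_x$ to $N_{fx}$, and that $N_x$ has distinct eigenvalues. Each $N_\lambda$ is then a polynomial $p(N_x)$. Applying this to $0$ gives $\lambda=p(x)$ and $f\lambda=p(fx)$. So $f$ carries $N_\lambda$ to $N_{f\lambda}$, and is an isomorphism.

Our $x$ will be a current times a weight $y$ which is minuscule or is the highest short root. For such $y$ the Kac-Walton formula [12,19] reads as follows. If $\mu\ne\lambda$, then $N_{y\lambda}^\mu$ is $1$ when $\mu-\lambda$ is a weight of $L(y)$, and $0$ otherwise. The number $N_{y\lambda}^\lambda$ is the zero weight multiplicity of $L(y)$, minus the number of $0\le i\le r$ for which $\lambda_i=0$ and $\alpha_i$ is a weight of $L(y)$. Here $-\alpha_0$ is the highest root.

For odd $m$, the core $A_{1,m}$ consists of the $s_j=2j\omega_1$ with $0\le j\le(m-1)/2$. They have $h=j(j+1)/(m+2)$, and $s_is_j$ is the sum of the $s_l$ with $|i-j|\le l\le\min(i+j,m-i-j)$. The bijections of item 3 are in the following table. The sign is $+$ when $\theta$ is preserved and $-$ when it is conjugated.

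| core | $m$ | images of $s_1,s_2,\ldots$ | their $h$ | sign | $x$ |
|---|---|---|---|---|---|
| $G_{2,1}$ | 3 | $\omega_2$ | $2/5$ | $+$ | $s_1$ |
| $E''_{7,2}$ | 3 | $\omega_5$ | $7/5$ | $+$ | $s_1$ |
| $F_{4,1}$ | 3 | $\omega_4$ | $3/5$ | $-$ | $s_1$ |
| $E_{6,2}$ | 5 | $\omega_1+\omega_5,\ \omega_6$ | $9/7,\ 6/7$ | $+$ | $s_1$ |
| $G_{2,2}$ | 7 | $2\omega_2,\ \omega_2,\ \omega_1$ | $7/9,\ 1/3,\ 2/3$ | $-$ | $s_2$ |
| $F_{4,2}$ | 9 | $2\omega_4,\ \omega_4,\ \omega_3,\ \omega_1$ | $13/11,\ 6/11,\ 12/11,\ 9/11$ | $+$ | $s_2$ |
| $E_{8,3}$ | 9 | $\omega_2,\ \omega_7,\ \omega_1,\ \omega_8$ | $20/11,\ 16/11,\ 10/11,\ 24/11$ | $-$ | $s_3$ |

The second row is immediate. In the others the image of $x$ is a current times $\omega_*$, and the rule above reproduces $N_x$. The eigenvalues of $N_{s_j}$ are $\sin\frac{(2j+1)\pi a}{m+2}\big/\sin\frac{\pi a}{m+2}$ for $1\le a\le(m+1)/2$, and they are distinct in these cases.

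Next let $a_0,\ldots,a_5$ denote
$$0,\ \omega_2,\ \omega_1,\ 2\omega_2,\ \omega_1+\omega_2,\ 3\omega_2\ \text{ in }G_{2,3},\qquad 0,\ 2\omega_6,\ \omega_1,\ \omega_5,\ \omega_6+\omega_7,\ \omega_2\ \text{ in }E_{7,3}.$$
For $E_{7,3}$ we have $a_1=J\omega_6$, where $J$ is the nontrivial current. In both cores
$$a_1a_1=a_0\oplus a_1\oplus a_2\oplus a_3,\qquad a_1a_2=a_1\oplus a_3\oplus a_4,\qquad a_1a_3=a_1\oplus\cdots\oplus a_5,$$
$$a_1a_4=a_2\oplus\cdots\oplus a_5,\qquad a_1a_5=a_3\oplus a_4\oplus a_5.$$
The characteristic polynomial $t(t^2-3t-3)(t^3-t^2-2t+1)$ has distinct roots.

Finally, label the cores $D_{8,3}$ and $E_{8,4}$ as follows.

| | $v_0$ | $v_1$ | $v_2$ | $v_3$ | $v_4$ | $v_5$ | $v_6$ | $v_7$ | $v_+$ | $v_-$ |
|---|---|---|---|---|---|---|---|---|---|---|
| $D_{8,3}$ | $0$ | $2\omega_1$ | $\omega_2$ | $\omega_1+\omega_3$ | $\omega_4$ | $\omega_1+\omega_5$ | $\omega_6$ | $\omega_1+\omega_7+\omega_8$ | $2\omega_8$ | $2\omega_7$ |
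| $E_{8,4}$ | $0$ | $2\omega_7$ | $2\omega_1$ | $\omega_3$ | $\omega_7$ | $\omega_8$ | $\omega_2$ | $\omega_1+\omega_7$ | $\omega_1$ | $\omega_6$ |
| $17h\bmod17$ | 0 | 16 | 14 | 11 | 7 | 2 | 13 | 6 | 15 | 15 |

The last row holds for both. The weight $v_+$ is a current times $\omega_8$ for $D_8$, and is the highest root for $E_8$. In both cores the rule gives
$$v_+v_j=v_{8-j}\oplus\cdots\oplus v_7\oplus v_\pm\qquad(0\le j\le7,\ \text{with sign }(-1)^j),$$
$$v_+v_+=v_0\oplus v_2\oplus v_4\oplus v_6\oplus v_+,\qquad v_+v_-=v_1\oplus v_3\oplus v_5\oplus v_7.$$
The eigenvalues of this matrix are $(1\pm\sqrt{17})/2$ and $(-1)^a\big/\big(2\sin\frac{(2a+1)\pi}{34}\big)$ for $0\le a\le7$. They are distinct. QED

**Proposition 2.** *There are no other isomorphic pairs of cores.*

*Proof.* By Proposition 1 we need only consider the cores of type $A$ and the following:
$$B_{r,k},\ C_{r,k},\ D_{r,k}\ (r,k\ge2),\quad E_{6,k},\ G_{2,k}\ (k\ge3),\quad E_{7,k},\ F_{4,k}\ (k\ge4),\quad E_{8,k}\ (k\ge5).\tag{6}$$
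An isomorphism preserves $\mathcal M$, and the number $\ell(x)$ of summands of $xx^*$. This number is constant on $[x]$. At these levels $\omega_*\omega_*^*$ is the classical tensor product. So $\ell(\omega_*)$ is 2 for type $A$, 3 for $B,C,D,E_6$, 4 for $E_7,G_2$, and 5 for $F_4,E_8$.

*Type $A$ against the list (6).* In type $A$, every $x\in\mathcal M$ has $\ell(x)=2$. Such an $x$ is fixed by a nontrivial current only for $A_{1,2}$, which has three weights. By (R1), every core in (6) has some $x\in\mathcal M$ which either has $\ell(x)\ge3$ or is fixed by a nontrivial current. These cores have more than three weights, so no isomorphism exists.

*Type $A$ against type $A$.* For $A_{n-1,k}$ write $[a]=\sin(\pi a/\kappa)/\sin(\pi/\kappa)$. Any $x\in\mathcal M$ has $d(x)=[n]$, and $x^2$ has two summands, of q-dimensions $[n][n\pm1]/[2]$. The product of these is $[n]^2([n]^2-1)/[2]^2$. So the core determines $[2]$ and $[n]$, hence $\kappa$ and the set $\{n,k\}$.

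Suppose then that the cores $A_{n-1,k}$ and $A_{k-1,n}$ are isomorphic, with $n<k$. Composing with the projection $\mathcal Z\times K\to K$ gives a ring homomorphism $F:P(A_{n-1,k})\to P(A_{k-1,n})$ which takes weights to weights and preserves $d$. After a conjugation, $F\omega_1=j\omega_1$ for some current $j$.

We claim $F\omega_p=j^p\,(p\omega_1)$ for $1\le p\le n$, where $\omega_n=0$. For $p<n$, the product $\omega_1\omega_p$ has two summands $\omega_{p+1}$ and $\omega_1+\omega_p$. Their q-dimensions are $d(\omega_p)$ times
$$[n-p]/[p+1]\qquad\text{and}\qquad[p][n+1]/[p+1].$$
The first is strictly smaller, because $n<k$. In $A_{k-1,n}$, the summand $(p+1)\omega_1$ of $\omega_1\,(p\omega_1)$ has q-dimension $d(p\omega_1)[k+p]/[p+1]$, and $[k+p]=[n-p]$. The claim follows by induction.

Taking $p=n$ shows that the generator $n\omega_1$ of $\mathcal J\cong\mathbf Z_k$ is an $n$th power. Hence $\gcd(n,k)=1$.

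*Two cores from the list (6).* If the two algebras have isomorphic groups $\mathcal Z$, an isomorphism of cores extends to the full sets $P$. Then (R2) leaves only $C_{r,k}\cong C_{k,r}$. This settles the case where $\mathcal J_K$ is nontrivial, for there $\mathcal Z$ is trivial.

So let $\mathcal J_K$ be trivial. The cores are now $C_{r,k}$ ($r,k\ge3$ odd), $D_{r,k}$ ($k\ge3$ odd), $E_{6,k}$ ($k\ge4$, $3\nmid k$), $E_{7,k}$ ($k\ge5$ odd), and those of $G_2,F_4,E_8$. The same use of (R2) settles any two from the same series other than $D$, and any two among $G_2,F_4,E_8$. The different series are separated as follows.

- For $G_2,F_4,E_8$, the weight $\omega_*\in\mathcal M$ has $\ell\ge4$ and occurs in its own square.
- For $E_7$, the set $\mathcal M$ is $\{(k-1)\omega_6\}$. This weight has $\ell=4$, and does not occur in its square $0\oplus\omega_1\oplus\omega_5\oplus2\omega_6$.
- For $C,D,E_6$, every $x\in\mathcal M$ has $\ell=3$. These $x$ are self-dual for $C$ and $D$, but not for $E_6$.
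- For $D$, the conjugation $\omega_{r-1}\leftrightarrow\omega_r$ is nontrivial on the core, since these two weights lie in different $\mathcal J$-orbits for $k\ge3$. It fixes $x=J_v\omega_1\in\mathcal M$ and each summand of $x^2=0\oplus\omega_2\oplus2\omega_1$. For $C$, by (R3), the only possible nontrivial automorphism of the core is the transposition, and this interchanges $\omega_2$ and $2\omega_1$.

It remains to compare two cores of type $D$ with odd levels. Put $\beta=\pi/\kappa$ and $\gamma=(2r-1)\beta$. The character of the vector representation gives
$$d(\omega_1)-1=\frac{\sin\gamma}{\sin\beta},\qquad d(2\omega_1)-d(\omega_2)=\frac{\sin2\gamma}{\sin2\beta}.$$
So the core determines $s=\sin\gamma/\sin\beta>1$ and $t=|\cos\gamma|/\cos\beta<1$. The identity $s^2\sin^2\beta+t^2\cos^2\beta=1$ then determines $\kappa$, and $s$ determines the set $\{2r-1,\,k-1\}$. Parity distinguishes its two elements. QED

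**Proposition 3.** *Let $K$ be a core, and $\mathcal B_1,\ldots,\mathcal B_n$ closed subsets containing $\mathcal J_K$. Suppose that*

*(a) every weight of $K$ is a product $\lambda_1\cdots\lambda_n$ with $\lambda_j\in\mathcal B_j$;*

*(b) $\lambda\mu$ is a single weight whenever $\lambda\in\mathcal B_j$, $\mu\in\mathcal B_l$ and $j\ne l$.*

*Then $K=\mathcal B_j$ for some $j$.*

*Proof.* It suffices to show that only one $\mathcal B_j$ contains a weight which is not a current. Two consequences of the hypotheses will be used. By (b), applied to $\lambda\lambda^*$, a weight lying in two of the sets is a current. By (a) and the multiplicativity of $d$, each $x\in\mathcal M(K)$ lies in one of the sets.

By Proposition 1 we may assume that $K$ has level $\ge3$, or is of type $A$, or is $so(N)$ at level 2.

At level $\ge3$, any $\mathcal B_j$ containing a non-current contains the highest root, by (R4). That root is not a current, so there is only one such $j$.

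In type $A$, let $x\in\mathcal M$ lie in $\mathcal B_j$. By the Pieri rule, the number of summands of $x\lambda$ is the number of nonzero Dynkin labels of $\lambda$, including $\lambda_0$. This is at least 2 unless $\lambda$ is a current. By (b), the other $\mathcal B_l$ contain only currents.

For $so(N)$ at level 2, each $Y_a$ is in $\mathcal M$. The product $Y_aY_b$ is never a single weight, because $Y_aY_a^*$ and $Y_bY_b^*$ both contain $J_v$. So all $Y_a$ lie in the same $\mathcal B_j$. A spinor $\lambda$ has $d(\lambda)^2\ge4$ and is fixed by at most two currents. Hence $\lambda\lambda^*$ contains some $Y_a$, and $\lambda$ cannot lie in another $\mathcal B_l$. QED

*Proof of Theorem 1.* Part (b) is Propositions 1 and 2. For (a), the maps described are clearly isomorphisms. Conversely let $\sigma:P\to P'$ be an isomorphism. Let $\mathcal B_{ij}$ be the set of $\lambda\in K_i$ such that every component of $\sigma\lambda$, except possibly the one in $K'_j$, is a current. For fixed $i$ these sets are closed, contain $\mathcal J_{K_i}$, and satisfy (b) of Proposition 3.

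To check (a) of Proposition 3, take $\lambda\in K_i$ and write $\sigma\lambda=z\mu_1\cdots\mu_{m'}$, with $z\in\mathcal Z'$ and $\mu_j\in K'_j$. Then
$$\lambda=\sigma^{-1}z\cdot\prod_j\sigma^{-1}\mu_j.$$
For $l\ne i$, the $K_l$-components of these factors multiply to the unit, so they are currents. Therefore the $K_i$-component of $\sigma^{-1}\mu_j$ lies in $\mathcal B_{ij}$. Taking $K_i$-components gives the required factorization of $\lambda$.

Thus $K_i=\mathcal B_{i,\pi i}$ for a unique index $\pi i$. The same argument for $\sigma^{-1}$ gives an inverse to $\pi$, so $m=m'$. We can now write
$$\sigma\lambda=f_i(\lambda)\,u_i(\lambda)\qquad(\lambda\in K_i),\tag{7}$$
where $f_i(\lambda)\in K'_{\pi i}$ and $u_i(\lambda)$ is a current with trivial component in $K'_{\pi i}$. Since $\sigma$ is multiplicative, $u_i$ is a grading and $f_i$ is a ring homomorphism.

Let $g_i:K'_{\pi i}\to K_i$ be defined in the same way from $\sigma^{-1}$. Apply $\sigma^{-1}$ to eq. (7) and take $K_i$-components. This gives $\lambda=g_if_i(\lambda)\,w(\lambda)$, where $w(\lambda)$ is the $K_i$-component of $\sigma^{-1}u_i(\lambda)$. Since $w$ is a grading, Lemmas 1 and 2 show that $g_if_i$ is bijective. So is $f_ig_i$, by symmetry. Hence $f_i$ is an isomorphism.

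The groups of currents of $P$ and $P'$ are isomorphic, as are those of $K_i$ and $K'_{\pi i}$. Cancellation for finite abelian groups gives an isomorphism $\alpha:\mathcal Z\to\mathcal Z'$. On each factor of $P'$, the map $\sigma\circ(\alpha\times\prod f_i)^{-1}$ is multiplication by a current-valued grading. By Lemma 1 it is some $\tau_u$. QED

## 3 The automorphism invariants of $(X_{r_1}\oplus\cdots\oplus X_{r_s})^{(1)}$

Fix a semisimple algebra with $s$ simple summands, any levels, and the decomposition (5). We first construct two kinds of automorphism invariant.

**Simple-current invariants.** By eq. (3), $\tau_u$ preserves $\theta$ iff
$$\theta_{u(\chi)}=\chi(u(\chi))\qquad\text{for all }\chi\in\widehat{\mathcal J}.\tag{8a}$$
Comparing this equation at $\chi$, $\chi'$ and $\chi\chi'$ gives
$$\chi(u(\chi'))\;\chi'(u(\chi))\;\langle u(\chi),u(\chi')\rangle=1.\tag{8b}$$
Eqs. (3) and (8b) show that $\tau_u$ preserves $S$. Since $S$ is invertible, $\tau_u$ is then bijective. So every solution of eq. (8a) is an automorphism invariant. For type $A$ these are the $\sigma_a$ of [6].

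**Exchanges.** A *semion* is a current $z$ of order 2 with $\theta_z=\pm i$. One exists iff some summand has odd level and is $A_r$ with $r\equiv1\pmod 4$, $C_r$ with $r$ odd, $D_r$ with $r\equiv2\pmod4$, or $E_7$. It can then be chosen in $\mathcal Z$.

Call two cores of $P$ *exchangeable* in the following cases.

**(i)** They have the same name, i.e. are copies of the same core.

**(ii)** They both belong to one of the sets
$$\{A_{1,3},G_{2,1},E''_{7,2}\},\quad\{A_{1,5},E_{6,2}\},\quad\{A_{1,9},F_{4,2}\},\quad\{D_{8,3},E_{8,4}\},$$
$$\{A_{2,2},C_{3,1},F_{4,1}\},\quad\{A_{6,2},C_{7,1},G_{2,2}\},\quad\{A_{8,2},C_{9,1},E_{8,3}\},$$
$$\{A_{m-1,2},C_{m,1}\}\qquad(m=5\text{, or }m\ge11\text{ odd}).$$

**(iii)** They are Ising cores $\{0,\psi,\eta\}$ and $\{0,\psi',\eta'\}$, and the ratio $\delta=\theta_\eta/\theta_{\eta'}$ is $\pm1$, or is $\pm i$ and $P$ contains a semion.

This is an equivalence relation. To each exchangeable pair we attach an automorphism invariant, its *exchange*, which interchanges the two cores up to currents.

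The isomorphism $A_{1,m}\to C_{m,1}$ sends $p\omega_1$ to $\omega_p$, and the values of $h$ on these two weights add up to $p/2$. So it has sign $-$ on the weights of trivial charge. The isomorphism $A_{1,m}\to A_{m-1,2}$ has sign $-$ by (R5). Together with Proposition 1, this shows that in cases (i) and (ii) there is a $\theta$-preserving isomorphism $f$ between the two cores. The exchange acts on them by $(\lambda,\mu)\mapsto(f^{-1}\mu,f\lambda)$, and fixes the other factors. The same works in (iii) when $\delta=1$.

In the rest of (iii), the exchange interchanges $\psi$ and $\psi'$. If $\delta=-1$, it sends
$$\eta\mapsto\eta'\psi,\qquad\eta'\mapsto\eta\psi'.$$
If $\delta=\pm i$, choose a semion $z\in\mathcal Z$ and order the two cores so that $\delta=\theta_z$. Since $\langle z,z\rangle=-1$, the group $\{0,z\}$ is an orthogonal direct factor of $\mathcal Z$. The exchange sends
$$\eta\mapsto\eta'z,\qquad\eta'\mapsto\eta\psi'z,\qquad z\mapsto z\psi\psi'.$$
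The remaining factors are fixed.

Each of these two maps is the plain interchange followed by some $\tau_u$, so it respects products. For $\delta=\pm i$, its values are
$$\eta\psi'^az^b\mapsto\eta'\psi^{a+b}z^{b+1},\qquad\eta'\psi^az^b\mapsto\eta\psi'^{\,a+b+1}z^{b+1},$$
$$\psi^a\psi'^cz^b\mapsto\psi'^{\,a+b}\psi^{c+b}z^b,\qquad\eta\eta'z^b\mapsto\eta\eta'z^b.$$
This is a bijection, and it preserves $\theta$ because $\theta_\psi=\theta_{\psi'}=\theta_z^2=-1$. For $\delta=-1$, we have $\eta\psi'^a\mapsto\eta'\psi^{a+1}$ and $\eta'\psi^a\mapsto\eta\psi'^{\,a+1}$, while $\eta\eta'$ is fixed. This too is a bijection preserving $\theta$.

**Theorem 2.** *For any semisimple algebra, at any levels, the automorphism invariants are exactly the maps*
$$\sigma=\varepsilon\circ(\phi_1\times\cdots\times\phi_s)\circ\tau_u,$$
*where*

- *$\varepsilon$ is a product of exchanges;*
- *$\phi_a$ is a conjugation of the $a$th summand or, if that summand is $B_{r,2}$, $D_{r,2}$, $E_{8,4}$, $F_{4,3}$ or $G_{2,4}$, one of its automorphism invariants listed in [8];*
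- *$u$ satisfies eq. (8a).*

*The permutations of the cores induced by automorphism invariants are exactly those which preserve each class of exchangeable cores.*

*Remark 1.* Two cores of type $A$ are exchangeable only in case (i), so we recover Theorem 2 of [6]. Exchanges between cores with different names cannot be built from conjugations, simple currents, invariants of the summands and permutations of identical summands.

*Remark 2.* Exchangeability can depend on a third summand. The Ising cores of $A_{1,2}\oplus B_{3,1}$ cannot be exchanged, but those of $A_{1,2}\oplus B_{3,1}\oplus A_{1,1}$ can.

*Remark 3.* It is noted in [8] that the exceptional invariant of $E_{8,4}$ is the only one there not explained by currents, conjugations or Galois transformations. By Proposition 1 it is the interchange of $v_+$ and $v_-$, that is, the spinor conjugation of $D_{8,3}$.

Let $\sigma$ be an automorphism invariant. In eq. (7), the weights $f_i(\lambda)$ and $u_i(\lambda)$ lie in different factors. So $f=f_i$ satisfies
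$$\theta_\lambda=q(Q_\lambda)\,\theta_{f\lambda},\tag{9}$$
where $q$ is the pullback of $\theta$ along the homomorphism given by $u_i$. By eq. (3), $q$ is a quadratic form. That is, $q(\chi^n)=q(\chi)^{n^2}$, and $q(\chi\chi')/q(\chi)q(\chi')$ is bimultiplicative. In particular $f$ preserves $\theta$ on weights of trivial charge.

**Proposition 4.** *Let $f:K\to K'$ be an isomorphism of non-Ising cores satisfying eq. (9) for a quadratic form $q$.*

*(a) The pair $K,K'$ falls under (i) or (ii).*

*(b) If $K=K'$, then $f=f_0\circ\tau_w$, where $f_0$ preserves $\theta$ and $\tau_w$ is a simple-current symmetry of $K$.*

*Proof.* (a) We go through the isomorphism classes in Theorem 1(b).

Suppose the class contains a core of type $A$. For $x\in\mathcal M$, let $y$ be the nonzero summand of $xx^*$. It does not depend on $x$, it has trivial charge, and it is preserved by isomorphisms. For $A_{n-1,k}$ it is the highest root, with $h_y=n/\kappa$. This separates $A_{n-1,k}$ from $A_{k-1,n}$ when $n\ne k$.

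In the class of $A_{1,m}$, $m\ge3$, we have $h_y\equiv\pm2/(m+2)\pmod 1$, with the signs found above. These two values differ, so $K$ and $K'$ have the same sign. Distinct cores of the same sign are exactly the pairs in (ii) other than $D_{8,3},E_{8,4}$.

Next consider $C_{r,k}\to C_{k,r}$, with $r,k\ge2$ and $r\ne k$. By (R3), $f$ agrees with the transposition on weights of trivial charge. It therefore interchanges $\omega_2$ and $2\omega_1$. But $h_{2\omega_1}-h_{\omega_2}=1/\kappa$ on both sides, and $\kappa>2$. This contradicts eq. (9). The same computation excludes the transposition when $r=k$.

For $G_{2,3}$, the values of $h$ on $\mathcal M$ are $4/7,\,2/7,\,8/7$, while for $E_{7,3}$ the weight $\omega_1\in\mathcal M$ has $h=6/7$. For $G_{2,4}$ the values are $1/4,\,5/4$, while for $F_{4,3}$ the weight $\omega_1\in\mathcal M$ has $h=3/4$. So both pairs are excluded. The remaining pair $D_{8,3},E_{8,4}$ is in (ii).

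(b) If $\mathcal J_K$ is trivial, take $f_0=f$. Otherwise $K$ has type $A,B,C,D,E_6$ or $E_7$.

When (R3) applies, extend $f$ by the identity on $\mathcal Z$. We have excluded the transposition, so $f$ is a conjugation composed with a simple-current symmetry. Conjugations preserve $K$ and $\theta$, and we are done.

For $E_{7,k}$ with $k\ge4$ even, (R1) gives $f\omega_6\in\{\omega_6,J\omega_6\}$. By Lemma 2 we can choose $\tau_w$ so that $f_0=f\tau_w^{-1}$ fixes $\omega_6$. The ratio $\theta_\lambda/\theta_{f_0\lambda}$ depends only on the charge of $\lambda$. There are two charges, and the ratio is 1 at $0$ and at $\omega_6$. So $f_0$ preserves $\theta$.

There remains $so(N)$ at level 2, with $N=7$ or $N\ge9$. Here $f$ preserves the set of spinors, by q-dimensions. So $q=\pm1$ on spinor charges. It suffices to find a $\tau_w$ which preserves charges and multiplies $\theta$ by $q$.

If $N$ is odd, or $N=2r$ with $r$ odd, a spinor charge generates $\widehat{\mathcal J}$. Hence $q$ is constant on spinor charges and is 1 on the others. Multiplying the spinors by $J_v$ changes the sign of $\theta$ on the spinors only, and this is the required $\tau_w$ when $q\ne1$.

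If $N=2r$ with $r$ even, then $\widehat{\mathcal J}=\{1,v,s,c\}\cong\mathbf Z_2^2$, where $v$ is the charge of $Y_1$, and all currents have trivial charge. Since $q$ is quadratic and $q(s),q(c)=\pm1$, also $q(v)=\pm1$.

For currents $j,j'$, let $w(\chi)=j$ if $\chi(j')=-1$, and $w(\chi)=0$ otherwise. By eq. (3), $\tau_w$ multiplies $\theta$ by $\theta_j\chi(j)$ on the charges with $\chi(j')=-1$. The choices $(j,j')=(J_v,J_s)$ and $(J_v,J_c)$ change the sign on one spinor charge and on nothing else, a different charge for each choice. If $4\mid r$, then $\theta_{J_s}=1$, and $(J_s,J_c)$ changes the sign on $v$ alone. So every sign pattern is obtained when $4\mid r$.

If $r\equiv2\pmod4$, we show that $q(v)=1$. We have $fY_1=Y_a$ with $a$ odd, because $f$ preserves the weights of trivial charge. Then
$$h_{Y_1}-h_{Y_a}\equiv(a^2-1)/4r\pmod1.$$
This has odd denominator, since $8\mid a^2-1$. As $q(v)=\pm1$, it follows that $q(v)=1$. QED

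*Proof of Theorem 2.* The maps listed are automorphism invariants. Conversely, let $\sigma$ be one, with $\pi,f_i,u_i$ as in eq. (7).

If $K_i$ is not Ising, then $K_i$ and $K_{\pi i}$ are exchangeable by Proposition 4(a). If it is Ising, then $u_i(\eta)$ has order at most 2, and $\delta=\theta_{u_i(\eta)}$. So $\delta^4=1$, and $\delta=\pm i$ only if $u_i(\eta)$ is a semion. Again $K_i$ and $K_{\pi i}$ are exchangeable. Since the exchanges induce the transpositions within each class, this proves the last assertion of the theorem.

Replacing $\sigma$ by $\varepsilon^{-1}\sigma$, for a suitable product $\varepsilon$ of exchanges, we may assume that $\pi$ is the identity. The Ising cores and $E''_{7,2}$ have no nontrivial automorphisms. For the other cores write $f_i=f_{i,0}\circ\tau_{w_i}$, by Proposition 4(b). Extended by the identity, $f_{i,0}$ is an automorphism invariant of its simple summand. Let $\phi$ be the product of these.

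On each factor of (5), $\phi^{-1}\sigma$ is multiplication by a current-valued grading. By Lemma 1 it is some $\tau_u$, and $u$ satisfies eq. (8a) because $\theta$ is preserved. Finally apply (R6) to the components of $\phi$, and absorb their simple-current parts into $\tau_u$. QED

It remains to make the solutions of eq. (8a) explicit. Let $H\subset\mathcal J$ be a subgroup, and let $\beta$ be a nondegenerate bicharacter on $H$, not necessarily symmetric, with $\beta(j,j)=\theta_j$ for all $j\in H$. Define
$$\sigma[H,\beta]\,\lambda=j\lambda,\qquad\text{where }j\in H\text{ is determined by }\ \beta(j,\cdot)=Q_\lambda|_H.\tag{10}$$
This parametrization is essentially that of Kreuzer and Schellekens [14] (see also [9]). The splitting argument below is the one used for Wall's form of an isometry [18].

**Theorem 3.** *The $\tau_u$ satisfying eq. (8a) are exactly the $\sigma[H,\beta]$. Each is a product of ones for which $H\cong\mathbf Z_{p^e}$ or $H\cong\mathbf Z_{p^e}\times\mathbf Z_{p^e}$, with $p$ prime.*

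*Proof.* The map (10) is a $\tau_u$, and $\theta_j=\beta(j,j)=Q_\lambda(j)$ is eq. (8a).

Conversely, let $u$ satisfy eq. (8a), and let $H$ be its image. By eq. (8b), every $\chi\in\ker u$ is trivial on $H$. Comparing orders, $\ker u$ is exactly the annihilator of $H$. So $\beta(u(\chi),j)=\chi(j)$ defines a nondegenerate bicharacter on $H$, with $\beta(j,j)=\theta_j$, and $\tau_u=\sigma[H,\beta]$. Eq. (3) gives
$$\beta(a,b)\,\beta(b,a)=\langle a,b\rangle^{-1}.$$

Suppose $\beta$ is nondegenerate on a subgroup $H_1$. Put $H_2=\{b\in H:\beta(b,H_1)=1\}$. Then $H=H_1\times H_2$, and $\beta$ is nondegenerate on $H_2$. Write $j=j_1j_2$ in eq. (10). Restricting to $H_1$ shows that $j_1\lambda=\sigma[H_1,\beta]\lambda$. For $b\in H_2$ we have
$$\beta(j_2,b)=\langle b,\lambda\rangle\,\beta(j_1,b)^{-1}=\langle b,j_1\lambda\rangle.$$
Hence $\sigma[H,\beta]=\sigma[H_2,\beta]\circ\sigma[H_1,\beta]$.

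By induction it suffices to find, in any nontrivial $H$, one such $H_1$ of the stated form. Let $p^e>1$ be the exponent of a Sylow subgroup of $H$. Choose $a,b$ in that subgroup with $\beta(a,b)$ of order $p^e$.

If one of $\beta(a,a)$, $\beta(b,b)$, $\beta(ab,ab)$ has order $p^e$, the corresponding element generates a cyclic $H_1$. Otherwise $\beta(a,b)\beta(b,a)$ has smaller order, so $\beta(b,a)$ has order $p^e$. The Gram matrix of $a,b$ over $\mathbf Z_{p^e}$ is then invertible, being antidiagonal and invertible modulo $p$. So $a,b$ generate a nondegenerate subgroup $\mathbf Z_{p^e}\times\mathbf Z_{p^e}$. QED

## 4 Conclusion

We have classified the automorphism invariants of all semisimple affine algebras at all levels, and the isomorphisms between their fusion rings. Beyond simple currents and the invariants of the simple summands, the only further symmetries are the exchanges of cores. They occur between copies of one core, within the sets (ii), and between Ising cores.

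The proofs use nothing about $\mathcal Z$ except that it is a finite abelian group with a nondegenerate quadratic form. They therefore apply also to reductive algebras whose abelian part is described by an even lattice, provided that semions in that part are counted.

Three things are not done here. We give generators for the simple-current invariants, but no closed formula for their number. We do not decide which of the invariants come from braided auto-equivalences. And we do not classify the invariants (1) for which $M$ is not a permutation matrix.
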